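\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\G}{\mathbb{G}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\LG}{L^{\infty}(\G)}
\newcommand{\AP}{\mathrm{AP}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\vt}{\mathbin{\overline{\otimes}}}
\newcommand{\tp}{\mathbin{\top}}
\newcommand{\om}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\Ree}{\operatorname{Re}}

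\begin{document}

\title{A Roth theorem for locally compact quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the double ergodic averages of two commuting state-preserving actions of a locally compact quantum group on a von Neumann algebra converge strongly. Neither amenability, nor ergodicity, nor traciality is assumed. For a second countable quantum group $\G$ with trivial scaling group we then determine when the accompanying recurrence theorem is true: it holds for the ergodic actions of all the products $(\G\times\Z_2)^n$ if and only if the quantum Bohr compactification of $\G$ is co-amenable. Thus it holds for all second countable locally compact groups, whatever the type of the algebra, and fails for the duals of certain compact Lie groups. These results answer a question of Viselter [``Weak mixing for locally compact quantum groups'', Ergodic Theory Dynam.\ Systems 37 (2017) 1657--1680].
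\end{abstract}

\maketitle

\section*{Introduction}

The first nontrivial case of Furstenberg's multiple recurrence theory \cite{Fur} corresponds to Roth's theorem on three-term progressions. It makes two assertions about a probability-preserving transformation $T$. The averages of $T^n(b)T^{2n}(c)$ converge in $L^2$, and for a nonzero $a\ge0$ the integral of $aT^n(a)T^{2n}(a)$ stays away from zero on a set of times of positive density. Conze and Lesigne \cite{CL} proved convergence for two commuting transformations. In a non-abelian group squaring is not a homomorphism, and the formulation that survives is the one of Bergelson, McCutcheon and Zhang \cite{BMZ}, who treated the expressions $T_g(b)\,T_gS_g(c)$ for two commuting actions $T,S$ of a countable amenable group. Recurrence for arbitrary countable groups is due to Bergelson and McCutcheon \cite{BM}.

Versions in which the probability space is replaced by a von Neumann algebra were studied by Niculescu, Str\"oh and Zsid\'o \cite{NSZ}, by Beyers, Duvenhage and Str\"oh \cite{BDS} and by Fidaleo \cite{Fid}; see also Eisner and Kunszenti-Kov\'acs \cite{EK} on the related entangled ergodic theorems. Austin, Eisner and Tao \cite[Theorem 1.17]{AET} proved both of the above assertions for an ergodic trace-preserving automorphism of a finite von Neumann algebra. They also marked the limits of the theory. With four or more terms, convergence fails. With three terms, recurrence fails without ergodicity, and even for ergodic systems the \emph{average} of the correlations can be negative \cite[Subsection 1.4]{AET}.

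Runde and Viselter \cite{RV} and Viselter \cite{Vis} allowed the acting object to be noncommutative as well, and developed almost periodicity and weak mixing for actions of locally compact quantum groups (LCQGs). Question 4.1 of \cite{Vis} asks whether the results of \cite{BDS,AET}, and above all \cite[Theorem 1.17]{AET}, extend to LCQGs. It is noted there that this was unknown even for groups other than $\Z$ and for infinite algebras. The questions of \cite{Vis} on property (T) were taken up in \cite{DSV,BK,DDS}, but we know of no work on this one.

We show that the two halves of Roth's theorem behave differently for quantum groups. Let $\G$ be a LCQG with a right action and a left action on a von Neumann algebra $N$, which commute and preserve a faithful normal state $\theta$. Let $U,V$ be their Koopman co-representations. The quantum form of the operator $c\mapsto T_g(b)\,T_gS_g(c)$ is $U(b\otimes1)V$. Its matrix coefficients $C(a,b,c)\in\LG$ replace the functions $g\mapsto\theta(a\,T_g(b)\,T_gS_g(c))$. We average along \emph{ergodic nets} of states $(\om_i)$. These include F{\o}lner nets when $\G$ is amenable, and Ces\`aro means of random walks whether it is or not. Our results are as follows.
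\begin{itemize}
\item \emph{Convergence always holds} (Theorem \ref{thm:conv}). For every $\G$ and every $b\in N$, the operators $(\id\otimes\om_i)(U(b\otimes1)V)$ converge strongly, and the limit does not depend on the net. The actions need not be ergodic, a point left open in \cite{AET} already for $\Z$.
\item \emph{Recurrence holds under a co-amenability condition} (Theorem \ref{thm:rec}). Suppose that the scaling group of $\G$ is trivial, that both actions are ergodic, and that the compact quantum group that acts on the Kronecker factor is co-amenable. Then for $a\ge0$ and $\e>0$ we have $\Ree C(a,a,a)>\theta(a)^3-\e$ on a projection of positive density, in the sense of Definition \ref{def:density}. The bound is that of Bergelson, Host and Kra \cite{BHK} for a classical ergodic transformation.
\item \emph{The condition is necessary} (Theorem \ref{thm:iff}). If the quantum Bohr compactification of such a $\G$ is not co-amenable, then some product $(\G\times\Z_2)^n$ has a pair of ergodic actions for which $\Ree C(a,a,a)$ is negative off a projection of density zero.
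\end{itemize}
The last phenomenon has no classical counterpart, since compact groups are co-amenable. It occurs when $\G$ is the dual of $SU(2)$, which is discrete, amenable and of Kac type. We do not settle the recurrence half for nontrivial scaling groups; see Section \ref{sec:open}.

The proof of convergence combines three familiar devices: the van der Corput inequality; the detection of relative compactness in the basic construction, as in Popa \cite{Popa} and \cite{AET}; and dual functions, as in Walsh \cite{Walsh}. The usual next step, a decomposition into invariant modules of finite rank, relies on a trace. We replace it by a single averaged operator that maps $N$ into itself, and by polynomials in that operator. No modular theory is needed for this.

Section \ref{sec:prelim} fixes notation. Convergence is proved in Section \ref{sec:conv}. Section \ref{sec:rec} deals with recurrence and its converse, and specializes the results to groups and their duals. Section \ref{sec:open} lists some open questions.

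\section{Preliminaries}\label{sec:prelim}

Inner products are linear in the first variable, and $\om_{\xi,\eta}:=\langle\cdot\,\xi,\eta\rangle$, $\om_\xi:=\om_{\xi,\xi}$. Algebraic and normal tensor products are denoted by $\odot$ and $\vt$, and $\tr$ is the normalized trace of a matrix algebra.

Throughout, $\G=(\LG,\Delta)$ is a LCQG in the sense of Kustermans and Vaes \cite{KV}, with antipode $S$ and unitary antipode $R$. The predual $L^1(\G)$ carries the product $\om*\om':=(\om\otimes\om')\Delta$. By a \emph{state of $\G$} we mean a state in $L^1(\G)$. It is a vector state on $L^2(\G)$. For $X\in B(\HH,\KK)\vt\LG$ and $\om\in L^1(\G)$ we write
\[
X[\om]:=(\id\otimes\om)(X).
\]

All co-representations are unitary. Thus a co-representation on $\HH$ is a unitary $X\in B(\HH)\vt\LG$ with $(\id\otimes\Delta)(X)=X_{12}X_{13}$, and $X[\om*\om']=X[\om]X[\om']$. A vector $\xi$ is \emph{invariant} if $X(\xi\otimes\eta)=\xi\otimes\eta$ for all $\eta$. The projection onto the invariant vectors is $p_X$, and $X$ is \emph{ergodic} if $p_X=0$. The tensor product of co-representations is $X\tp Y:=X_{13}Y_{23}$. Two co-representations $X,Y$ on the same space \emph{commute} if $X_{12}Y_{13}=Y_{13}X_{12}$. In that case $XY$ is a co-representation.

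Let $N$ be a von Neumann algebra with a faithful normal state $\theta$, acting on its GNS space $H$ with cyclic vector $\Omega$. A \emph{right action} of $\G$ is a unital normal $*$-homomorphism $\alpha:N\to N\vt\LG$ with $(\alpha\otimes\id)\alpha=(\id\otimes\Delta)\alpha$. A \emph{left action} $\beta:N\to N\vt\LG$ is a right action of the opposite quantum group. We put $\alpha_\om(b):=\alpha(b)[\om]$. The action is \emph{ergodic} if $\alpha(b)=b\otimes1$ only for scalar $b$, and it \emph{preserves} $\theta$ if $(\theta\otimes\id)\alpha=\theta(\cdot)1$. If $\alpha$ and $\beta$ preserve $\theta$, then by \cite[Theorem A.1]{RV} the formulas
\[
U(b\Omega\otimes\eta):=\alpha(b)(\Omega\otimes\eta),\qquad V^*(b\Omega\otimes\eta):=\beta(b)(\Omega\otimes\eta)
\]
define co-representations $U,V$ of $\G$, the \emph{Koopman co-representations}. They satisfy
\begin{equation}\label{eq:impl}
\alpha(b)=U(b\otimes1)U^*,\qquad\beta(b)=V^*(b\otimes1)V .
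\end{equation}

The rest of this section is used only in Section \ref{sec:rec}, and \emph{assumes that the scaling group of $\G$ is trivial}. Then $S=R$, and $(\id\otimes R)(X)=X^*$ for every co-representation $X$. Moreover, $U$ commutes with the modular operator of $\theta$ \cite[Theorem A.1]{RV}; see also \cite[Appendix A]{Vis}. If $Y=(Y_{jk})$ is a finite-dimensional co-representation, so is $\overline Y=(Y_{jk}^*)$. The coefficients of all such $Y$ span a Hopf $*$-algebra $\AP(\G)\subseteq\LG$. It belongs to a compact quantum group of Kac type, the \emph{quantum Bohr compactification} of $\G$ \cite{Sol}. We denote its co-unit by $\epsilon$ and its Haar state, which is a trace, by $h$. For an irreducible $\gamma$ of dimension $d_\gamma$ and character $\chi_\gamma$ we have
\begin{equation}\label{eq:schur}
h(\gamma_{jk}\gamma_{lm}^*)=\delta_{jl}\delta_{km}/d_\gamma ,
\end{equation}
and coefficients of inequivalent irreducibles are orthogonal. The \emph{reduced norm} on $\AP(\G)$ is the one given by the GNS representation of $h$. A Hopf $*$-subalgebra $\PP\subseteq\AP(\G)$ is \emph{co-amenable} if $\epsilon$ is bounded on $\PP$ for the reduced norm.

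\begin{lem}\label{lem:wm}
If a co-representation $X$ has no nonzero finite-dimensional sub-representation, then $Y\tp X\tp Y'$ is ergodic for all co-representations $Y,Y'$.
\end{lem}
\begin{proof}
By \cite[Theorem 2.11]{Vis}, the hypothesis is equivalent to the ergodicity of $Y\tp X$ for all $Y$. It therefore passes from $X$ to $Y\tp X$. It also passes to the conjugate co-representation. Since conjugation reverses tensor products and preserves ergodicity, the claim follows.
\end{proof}

\section{Convergence of double averages}\label{sec:conv}

In this section $\G$ is an arbitrary LCQG.

\subsection{Ergodic nets}

\begin{defn}
Let $(\om_i)$ be a net of states of $\G$, and let $\Sigma$ be the set of states $\sigma$ of $\G$ with $\|\om_i*\sigma-\om_i\|\to0$. The net is \emph{ergodic} if $\Sigma\ne\emptyset$ and, for every co-representation $X$, each vector fixed by all the operators $X[\sigma]$, $\sigma\in\Sigma$, is invariant.
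\end{defn}

\begin{example}\label{exa:nets}
If $\G$ is amenable, the usual convexity argument gives a net for which $\Sigma$ contains all states. Such a net is ergodic.

Now let $\sigma=\om_\eta$ be a faithful state of $\G$, which exists if $\G$ is second countable. Then $\om_n:=\frac1n\sum_{k=1}^n\sigma^{*k}$ is an ergodic sequence. Indeed, $\sigma\in\Sigma$. If $X[\sigma]\xi=\xi$, then $X(\xi\otimes\eta)=\xi\otimes\eta$ by the case of equality in the Cauchy--Schwarz inequality. As $\eta$ is cyclic for $\LG'$, the vector $\xi$ is invariant. If $\sigma$ is a trace, so is every $\om_n$. This can be arranged for second countable groups and unimodular discrete quantum groups.
\end{example}

\begin{lem}\label{lem:mean}
Let $(\om_i)$ be an ergodic net.
\begin{enumerate}
\item For every co-representation $X$ and vector $\xi$, the vector $p_X\xi$ lies in the closure of $\{X[\sigma]\xi:\sigma\in\Sigma\}$. Furthermore, $X[\om_i]\to p_X$ strongly.
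\item Let $\beta$ be a $\theta$-preserving left action on $N$. Then $\beta_{\om_i}$ converges in the point-weak$^*$ topology to a faithful normal $\theta$-preserving conditional expectation $E$ onto the fixed-point algebra of $\beta$, and $E(b)\Omega=p_Vb\Omega$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The set $\Sigma$ is a convex semigroup. Hence the closure in question is convex and stable under the contractions $X[\sigma]$. Its element of least norm is fixed by them, so it is invariant. It equals $p_X\xi$, because $p_XX[\sigma]=p_X$. Finally, for $\sigma\in\Sigma$,
\[
\limsup_i\|X[\om_i]\xi-p_X\xi\|=\limsup_i\|X[\om_i](X[\sigma]\xi-p_X\xi)\|\le\|X[\sigma]\xi-p_X\xi\|.
\]

(2) We have $\beta_{\om_i}(b)\Omega=V[\om_i]^*b\Omega\to p_Vb\Omega$ weakly. As $\Omega$ is separating, the bounded net $\beta_{\om_i}(b)$ converges to some $E(b)\in N$, which is fixed by $\beta$. The map $E$ is unital, completely positive and a bimodule map over the fixed-point algebra. It preserves $\theta$, so it is normal and faithful.
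\end{proof}

\subsection{The convergence theorem}

\begin{defn}
A \emph{system} over $\G$ is a quadruple $(N,\theta,\alpha,\beta)$, where $\alpha$ is a right action and $\beta$ is a left action of $\G$ on $N$, both preserve the faithful normal state $\theta$, and $\alpha_\om\beta_{\om'}=\beta_{\om'}\alpha_\om$ for all $\om,\om'\in L^1(\G)$. The system is \emph{ergodic} if each of $\alpha$ and $\beta$ is. Its \emph{triple correlations} are
\[
C(a,b,c):=(\om_{c\Omega,a^*\Omega}\otimes\id)\bigl(U(b\otimes1)V\bigr)\in\LG\qquad(a,b,c\in N).
\]
\end{defn}

The Koopman co-representations of a system commute. We write $Z:=UV$, so that
\begin{equation}\label{eq:UbV}
U(b\otimes1)V=\alpha(b)Z=Z\beta(b).
\end{equation}

\begin{example}\label{exa:group}
Let $T,S$ be commuting $\theta$-preserving actions of a locally compact group. Put $\alpha(b)(g):=T_g(b)$ and $\beta(b)(g):=S_g^{-1}(b)$. Then $U(b\otimes1)V$ evaluated at $g$ maps $c\Omega$ to $T_g(b)\,T_gS_g(c)\Omega$, and
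\[
C(a,b,c)(g)=\theta\bigl(a\,T_g(b)\,T_gS_g(c)\bigr).
\]
For $\Z$ and $S=T$ this is $\theta(aT^n(b)T^{2n}(c))$. The simplest quantum examples are given by the right and left translations on a compactification of $\G$; see Subsection \ref{sub:converse}.
\end{example}

\begin{thm}\label{thm:conv}
Let $(N,\theta,\alpha,\beta)$ be a system over a LCQG $\G$, and let $(\om_i)$ be an ergodic net.
\begin{enumerate}
\item For every $b\in N$, the operators $M_i(b):=(U(b\otimes1)V)[\om_i]$ converge strongly.
\item For all $a,c\in N$, the elements $(\beta(a)\alpha(c))[\om_i]$ of $N$ converge in the weak$^*$ topology.
\end{enumerate}
The limits do not depend on the ergodic net.
\end{thm}

We fix the system and the net, and divide the proof into several steps. The first is a van der Corput inequality, stated generally enough to be used again in Section \ref{sec:rec}.

\begin{lem}\label{lem:vdc}
Let $A\subseteq B(\HH)$ be a von Neumann algebra, and let $X,Y$ be commuting co-representations on $\HH$. Assume the following.
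\begin{itemize}
\item $\kappa(b):=X(b\otimes1)X^*$ belongs to $A\vt\LG$ for all $b\in A$.
\item The maps $\Phi_i(x):=(Y^*(x\otimes1)Y)[\om_i]$, $x\in A$, converge in the point-weak$^*$ topology to a normal map $\Phi$.
\item $w^*\rho(\cdot)w-\Phi$ is completely positive, where $\rho$ is a normal representation of $A$ on some $\KK$ and $w\in B(\HH,\KK)$.
\end{itemize}
Then for all $b\in A$, $\xi\in\HH$ and $\sigma\in\Sigma$,
\[
\limsup_i\bigl\|(X(b\otimes1)Y)[\om_i]\,\xi\bigr\|\le\bigl\|\bigl((\rho\otimes\id)(\kappa(b))\,(w\otimes1)XY\bigr)[\sigma]\,\xi\bigr\|.
\]
\end{lem}
\begin{proof}
Put $W:=XY$. For a normal completely bounded map $\Psi:A\to B(\HH)$ let
\[
q(\Psi):=(\om_\xi\otimes\sigma\otimes\sigma)\Bigl(W_{13}^*\,(\Psi\otimes\id\otimes\id)\bigl(\kappa(b^*)_{13}\,\kappa(b)_{12}\bigr)\,W_{12}\Bigr).
\]
Then $q(w^*\rho(\cdot)w)$ is the square of the right-hand side of the claimed inequality, and the same holds for any other pair $(\rho,w)$. By Stinespring's theorem, $q\ge0$ on normal completely positive maps. Hence $q(\Phi)\le q(w^*\rho(\cdot)w)$. The maps $\Phi_i\otimes\id\otimes\id$ are contractions, and they converge pointwise to $\Phi\otimes\id\otimes\id$ when tested against product functionals. Therefore $q(\Phi_i)\to q(\Phi)$.

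Since $X_{13}$ commutes with $Y_{12}$,
\[
(\id\otimes\Delta)(X(b\otimes1)Y)=X_{12}X_{13}\,b_1\,Y_{12}Y_{13}=X_{12}\,\kappa(b)_{13}\,Y_{12}\,W_{13}.
\]
Write $\om_i=\om_{\eta_i}$. The formula $\xi\mapsto Y(\xi\otimes\eta_i)$ gives a Stinespring dilation of $\Phi_i$. Using that $X_{12}$ is unitary, we obtain
\[
\bigl\|(X(b\otimes1)Y)[\om_i*\sigma]\,\xi\bigr\|^2\le\bigl\|(\id\otimes\id\otimes\sigma)\bigl(\kappa(b)_{13}Y_{12}W_{13}\bigr)(\xi\otimes\eta_i)\bigr\|^2=q(\Phi_i).
\]
It remains to recall that $\|\om_i*\sigma-\om_i\|\to0$.
\end{proof}

Let $E$ be the conditional expectation of Lemma \ref{lem:mean} onto the fixed-point algebra $P$ of $\beta$. It commutes with all the maps $\alpha_\om$, so $(E\otimes\id)\alpha=\alpha E$. Let $E=v^*\rho(\cdot)v$ be the minimal Stinespring dilation of $E:N\to B(H)$. Thus $\rho$ is a normal representation of $N$ on a space $\KK$, the operator $v:H\to\KK$ is an isometry, and $\rho(N)vH$ is total in $\KK$. We have $\rho(x)v=vx$ for $x\in P$, and the map $b\mapsto\rho(b)v$ is injective because $E$ is faithful. Write $\rho_\alpha:=(\rho\otimes\id)\alpha$.

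\begin{lem}\label{lem:induced}
For $X\in\{U,Z\}$ there is a co-representation $\widetilde X$ on $\KK$ such that
\begin{equation}\label{eq:tilde}
\widetilde X(\rho(b)v\otimes1)=\rho_\alpha(b)(v\otimes1)X\qquad(\forall b\in N).
\end{equation}
\end{lem}
\begin{proof}
As $V$ commutes with $P\otimes1$, in both cases $X(x\otimes1)X^*=\alpha(x)$ for $x\in P$. Therefore
\[
X^*(v^*\otimes1)\rho_\alpha(c^*b)(v\otimes1)X=X^*\alpha(E(c^*b))X=E(c^*b)\otimes1\qquad(b,c\in N),
\]
and \eqref{eq:tilde} defines an isometry. It commutes with $1\otimes\LG'$, so it lies in $B(\KK)\vt\LG$. It satisfies $\widetilde X(\rho(b)\otimes1)=\rho_\alpha(b)\widetilde X$ and $\widetilde X(v\otimes1)=(v\otimes1)X$. Consequently,
\[
\widetilde X_{12}\widetilde X_{13}(\rho(b)v)_1=(\rho\otimes\id\otimes\id)\bigl((\alpha\otimes\id)\alpha(b)\bigr)v_1X_{12}X_{13}=(\id\otimes\Delta)(\widetilde X)(\rho(b)v)_1 .
\]

To see that $\widetilde X$ is onto, let $x'\in N'$. Since $\|\rho(b)vx'\Omega\|^2\le\|x'\|^2\theta(b^*b)$, the map $t:b\Omega\mapsto\rho(b)vx'\Omega$ is bounded. It intertwines the actions of $N$, so
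\[
(t\otimes1)U(b\Omega\otimes\eta)=\rho_\alpha(b)(vx'\Omega\otimes\eta).
\]
This vector is in the range of $\widetilde X$. As $U$ is onto, that range contains $tH\otimes L^2(\G)$. The spaces $tH$ are total in $\KK$ as $x'$ varies.
\end{proof}

Lemma \ref{lem:vdc}, applied to $U,V$ and $\Phi=E$, bounds $\limsup_i\|M_i(b)\xi\|$ by $\|\widetilde Z[\sigma]\rho(b)v\xi\|$ for each $\sigma\in\Sigma$. By Lemma \ref{lem:mean},
\begin{equation}\label{eq:control}
\limsup_i\|M_i(b)\xi\|\le\|p_{\widetilde Z}\,\rho(b)v\xi\|\qquad(\forall b\in N,\ \xi\in H).
\end{equation}
The next proposition supplies elements of $N$ whose double averages are single averages in disguise.

\begin{prop}\label{prop:dual}
Let $b\in N$ with $\|b\|\le1$. There are a linear map $D:N\to N$ and operators $y\in B(\KK)$ and $r\in B(\KK,H)$, none depending on the net, such that $0\le y\le1$ and the following hold for all $c\in N$.
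\begin{enumerate}
\item $y\rho(c)v=\rho(D(c))v$ and $D(c)^*\Omega=v^*\rho(c^*)\,p_{\widetilde U}\,\rho(b)vb^*\Omega$.
\item $y\otimes1$ commutes with $\widetilde Z$, and $\langle y\zeta,\zeta\rangle=\|v^*\rho(b^*)\zeta\|^2$ for every $\widetilde Z$-invariant $\zeta$.
\item $U(D(c)\otimes1)V=(r\otimes1)\widetilde Z(\rho(c)v\otimes1)$.
\end{enumerate}
\end{prop}
\begin{proof}
For a state $\om$ of $\G$, define the contractions
\begin{align*}
D_\om(c)&:=\bigl(\alpha(b)\,(E\otimes\id)(\alpha(b^*)(c\otimes1))\bigr)[\om]\in N,\\
y_\om&:=\bigl(\rho_\alpha(b)(vv^*\otimes1)\rho_\alpha(b^*)\bigr)[\om],\qquad r_\om:=\bigl(\alpha(b)(v^*\otimes1)\rho_\alpha(b^*)\bigr)[\om].
\end{align*}
From $v^*\rho(\cdot)v=E$ and $vx=\rho(x)v$ for $x\in P$ we get
\[
y_\om\rho(c)v=\rho(D_\om(c))v,\qquad r_\om\rho(c)v=D_\om(c).
\]
From $\alpha(b^*)(\Omega\otimes\eta)=U(b^*\Omega\otimes\eta)$ and \eqref{eq:tilde} we get
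\[
D_\om(c)^*\Omega=v^*\rho(c^*)\,\widetilde U[\om]\,\rho(b)vb^*\Omega .
\]
Let $(\nu_i)$ be any net of states with $\widetilde U[\nu_i]\to p_{\widetilde U}$ strongly. By the last formula, $D_{\nu_i}(c)$ converges weak$^*$ to an element $D(c)\in N$ that does not depend on $(\nu_i)$. Hence $y_{\nu_i}$ and $r_{\nu_i}$ converge weakly to operators $y$ and $r$, again independent of $(\nu_i)$. They satisfy (1), as well as $r\rho(c)v=D(c)$. Clearly $0\le y\le1$.

Put $y_0:=\rho(b)vv^*\rho(b^*)$. By \eqref{eq:tilde}, $y_\om=(\widetilde Z(y_0\otimes1)\widetilde Z^*)[\om]$. This gives the formula for $\langle y\zeta,\zeta\rangle$ in (2). It also gives
\[
y_{\om*\om_i}=\bigl(\widetilde Z(y_{\om_i}\otimes1)\widetilde Z^*\bigr)[\om]
\]
for every state $\om$. The previous paragraph applies both to $(\om_i)$ and to $(\om*\om_i)$. In the limit, $y=(\widetilde Z(y\otimes1)\widetilde Z^*)[\om]$ for all states $\om$, which proves (2).

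By (1), (2) and \eqref{eq:tilde}, we have $(y\otimes1)\rho_\alpha(c)(v\otimes1)=\rho_\alpha(D(c))(v\otimes1)$. Slicing gives $\rho(D\alpha_\om(c))v=\rho(\alpha_\om D(c))v$, so $D$ commutes with every $\alpha_\om$. Thus $r\rho(\alpha_\om(c))v=\alpha_\om(D(c))$ for all $\om$, that is,
\[
(r\otimes1)\rho_\alpha(c)(v\otimes1)=\alpha(D(c)).
\]
Multiplying on the right by $Z$ and using \eqref{eq:UbV} and \eqref{eq:tilde} yields (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conv}]
(1) Let $\|b\|\le1$, and let $D,y,r$ be as in Proposition \ref{prop:dual}. Fix $\xi\in H$ and put $\zeta:=p_{\widetilde Z}\rho(b)v\xi$. The operator $y$ commutes with $p_{\widetilde Z}$. Hence the component $\zeta_0$ of $\zeta$ in $\ker y$ is invariant, and part (2) of the proposition shows that $v^*\rho(b^*)\zeta_0=0$. Then
\[
\|\zeta_0\|^2=\langle\zeta,\zeta_0\rangle=\langle\rho(b)v\xi,\zeta_0\rangle=0 .
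\]
By the spectral theorem, $(1-y)^n\zeta\to0$.

Put $b_n:=(\id-D)^n(b)$ and $c_n:=\sum_{k=0}^{n-1}(\id-D)^k(b)$. These are elements of $N$, and $b=D(c_n)+b_n$. By part (3) of the proposition,
\[
M_i(D(c_n))\xi=r\,\widetilde Z[\om_i]\,\rho(c_n)v\xi\longrightarrow r\,p_{\widetilde Z}\,\rho(c_n)v\xi .
\]
By part (1), $\rho(b_n)v=(1-y)^n\rho(b)v$. So \eqref{eq:control} gives
\begin{equation}\label{eq:final}
\limsup_i\bigl\|M_i(b)\xi-r\,p_{\widetilde Z}\,\rho(c_n)v\xi\bigr\|\le\|(1-y)^n\zeta\|\xrightarrow[n\to\infty]{}0 .
\end{equation}
Thus $(M_i(b)\xi)_i$ is a Cauchy net. Its limit is $\lim_n r\,p_{\widetilde Z}\,\rho(c_n)v\xi$, which does not involve $(\om_i)$.

(2) For $x'\in N'$ put $\alpha'(x'):=V(x'\otimes1)V^*$ and $\beta'(x'):=U^*(x'\otimes1)U$. By \eqref{eq:impl} these operators commute with $N\otimes1$. Hence $(N',\om_\Omega,\alpha',\beta')$ is a system, with Koopman co-representations $V$ and $U$ in this order. By (1), the operators $(V(x'\otimes1)U)[\om_i]$ converge. Now
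\[
(\om_{c\Omega,a^*\Omega}\otimes\id)\bigl(V(x'\otimes1)U\bigr)=(\om_{x'\Omega,\Omega}\otimes\id)\bigl(\beta(a)\alpha(c)\bigr),
\]
and the functionals $\om_{x'\Omega,\Omega}$ are norm dense in $N_*$.
\end{proof}

Under weak mixing, in the form of ergodicity of the tensor square, the limit has the expected value.

\begin{cor}\label{cor:wm}
Suppose that $\beta$ is ergodic and that $\Omega\otimes\Omega$ spans the invariant vectors of $U\tp U$. Then $M_i(b)\to\theta(b)p_Z$ strongly for all $b\in N$. In particular, $\lim_i\om_i(C(a,a,a))\ge\theta(a)^3$ for $a\ge0$.
\end{cor}
\begin{proof}
Here $\KK=H\otimes H$, $\rho(b)v\xi=b\Omega\otimes\xi$ and $\widetilde U=U\tp U$. If $\theta(b)=0$, then $D=0$ by Proposition \ref{prop:dual}(1). So $r=0$, and \eqref{eq:final} gives $M_i(b)\to0$. Also $M_i(1)=Z[\om_i]\to p_Z$. For the last assertion, note that $\|p_Za\Omega\|\ge\theta(a)$.
\end{proof}

\section{Recurrence}\label{sec:rec}

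Throughout this section the scaling group of $\G$ is trivial. For an ergodic net $(\om_i)$, Lemma \ref{lem:mean} shows that $\om_i(f)\to h(f)$ for all $f\in\AP(\G)$.

\subsection{The Kronecker factor and the main statements}

Let $X$ be a co-representation and $f,f'\in\AP(\G)$. The strong limit
\[
X_{f,f'}:=\lim_i\bigl((1\otimes f)X(1\otimes f')\bigr)[\om_i]
\]
exists, because the net is a linear combination of matrix entries of $(Y\tp X\tp Y)[\om_i]$ for some finite-dimensional $Y$. On a finite-dimensional sub-representation, $X_{f,f'}$ is computed by applying $\id\otimes h$. On the orthogonal complement of all of these it vanishes, by Lemma \ref{lem:wm}. In particular, for $f=d_\gamma\chi_\gamma^*$ the operator $X_{f,1}$ is the projection onto the $\gamma$-isotypic subspace.

Given a system, put $\NN:=\{b\in N:\alpha(b)\in N\odot\AP(\G)\}$. This is a unital $*$-algebra. Let $K$ be the closure of $\NN\Omega$, and let $p_K$ be the projection onto it.

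\begin{lem}\label{lem:kron}
Let $(N,\theta,\alpha,\beta)$ be an ergodic system over a quantum group that admits an ergodic net.
\begin{enumerate}
\item The restriction of $U$ to $K^\perp$ has no nonzero finite-dimensional sub-representation.
\item Both $\alpha$ and $\beta$ map $\NN$ into $\NN\odot\AP(\G)$.
\item There is a $\theta$-preserving conditional expectation $E_K:N\to\NN''$, and $E_K(b)\Omega=p_Kb\Omega$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) For $b\in N$, the vector $U_{f,1}b\Omega$ is the limit of $((1\otimes f)\alpha(b))[\om_i]\,\Omega$, so it belongs to $N\Omega$. Hence each isotypic projection of $U$ maps $N\Omega$ into $\NN\Omega$, and its range lies in $K$.

(2) The claim for $\alpha$ follows from co-associativity. Thus $\alpha$ restricts to an ergodic action of the Bohr compactification on the norm closure of $\NN$. By Boca's theorem \cite{Boca} (see also \cite{BRV}), the spectral subspaces of an ergodic action of a compact quantum group are finite dimensional. They span $\NN$. Each is stable under the maps $\beta_\om$, which commute with $\alpha$. So each carries a finite-dimensional sub-representation of $V$.

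(3) The modular group of $\theta$ commutes with $\alpha$ and therefore preserves $\NN$. Takesaki's theorem on conditional expectations applies.
\end{proof}

The \emph{Kronecker quantum group} of an ergodic system is given by the smallest Hopf $*$-subalgebra $\PP\subseteq\AP(\G)$ such that $\alpha$ and $\beta$ map $\NN$ into $\NN\odot\PP$.

\begin{defn}\label{def:density}
A projection $q\in\LG$ has \emph{positive density} along $(\om_i)$ if $\liminf_i\om_i(f^*qf)>0$ for some $f\in\AP(\G)$. It has \emph{density zero} if $\om_i(f^*qf)\to0$ for all $f\in\AP(\G)$.

We say that $\G$ has the \emph{Roth property} if the following holds. For every ergodic system over $\G$, every nonzero $a\ge0$ and every ergodic net, there is $c>0$ such that the spectral projection $1_{(c,\infty)}(\Ree C(a,a,a))$ has positive density.
\end{defn}

If the states $\om_i$ are traces, then $\om_i(f^*qf)\le\|f\|^2\om_i(q)$, and both notions of density reduce to the case $f=1$. This covers all groups, and tracial nets on unimodular discrete quantum groups. For $\Z$, the Roth property is thus the ``recurrence on a dense set'' of \cite{AET}, stated for two actions and arbitrary states.

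\begin{thm}\label{thm:rec}
Let $(N,\theta,\alpha,\beta)$ be an ergodic system over a LCQG with trivial scaling group, and suppose that its Kronecker quantum group is co-amenable. Then for every $a\in N$ with $a\ge0$ and every $\e>0$, the projection
\[
1_{(\theta(a)^3-\e,\infty)}\bigl(\Ree C(a,a,a)\bigr)
\]
has positive density along every ergodic net.
\end{thm}

\begin{thm}\label{thm:iff}
For a second countable LCQG $\G$ with trivial scaling group, the following are equivalent:
\begin{enumerate}
\item the quantum Bohr compactification of $\G$ is co-amenable;
\item $(\G\times\Z_2)^n$ has the Roth property for every $n$.
\end{enumerate}
If they fail, then there are $n$, an ergodic system over $(\G\times\Z_2)^n$ whose state is a trace, a nonzero $a\ge0$ and $c>0$, such that $1_{(-c,\infty)}(\Ree C(a,a,a))$ has density zero along every ergodic net.
\end{thm}

\subsection{Proof of Theorem \ref{thm:rec}}

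We first show that the Kronecker factor is characteristic for the middle variable, also in the presence of almost periodic weights on both sides.

\begin{prop}\label{prop:char}
Let the system be ergodic, and let $b\in N$ satisfy $b\Omega\perp K$. Then for all $f,f'\in\AP(\G)$,
\[
\bigl((1\otimes f)\,U(b\otimes1)V\,(1\otimes f')\bigr)[\om_i]\to0\quad\text{strongly}.
\]
\end{prop}
\begin{proof}
We may assume that $f,f'$ are entries of a co-representation $Y$ on $\C^n$. The unitarity of $\overline Y$ means that
\begin{equation}\label{eq:trinv}
(\tr\otimes\id)(Y^*(m\otimes1)Y)=\tr(m)1=(\tr\otimes\id)(Y(m\otimes1)Y^*)\qquad(m\in M_n).
\end{equation}
Hence $x\mapsto Y^*\beta(x)Y$, with $\beta$ acting on the first leg of $x$, is a left action on $N\otimes M_n$ that preserves $\theta\otimes\tr$. Let $F$ be the conditional expectation onto its fixed points.

A fixed point $x$ satisfies $\beta(x)=Y(x\otimes1)Y^*$. By \eqref{eq:trinv}, the element $(\id\otimes\tr)(x)$ is then fixed by $\beta$, so it is a scalar. It follows that $(\id\otimes\tr)F(x\otimes1)=\theta(x)1$ for $x\in N$. Since $n^2\tr(\cdot)1-\id$ is completely positive on $M_n$, the map
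\begin{equation}\label{eq:dom}
N\ni x\mapsto n^2\theta(x)1-F(x\otimes1)
\end{equation}
is completely positive.

Apply Lemma \ref{lem:vdc} on $\HH:=\C^n\otimes H\otimes\C^n$ to the algebra $A:=M_n\otimes N\otimes1$ and the commuting co-representations $Y\tp U$ (on the first two factors) and $V\tp Y$ (on the last two). Here $\Phi(m\otimes x\otimes1)=m\otimes F(x\otimes1)$. By \eqref{eq:dom} we may take
\[
\KK:=\HH\otimes H,\qquad\rho(m\otimes x\otimes1):=(m\otimes1\otimes1)\otimes x,\qquad w\xi:=n\,\xi\otimes\Omega .
\]
For the element $1\otimes b\otimes1$, the bound of the lemma becomes $n\|W[\sigma](\xi\otimes b\Omega)\|$. Here $W$ is, up to the order of the Hilbert space factors, $Y\tp U\tp Z\tp Y$, with $U$ acting on the additional copy of $H$. As $b\Omega\in K^\perp$, Lemmas \ref{lem:kron}(1) and \ref{lem:wm} give $p_W(\xi\otimes b\Omega)=0$. By Lemma \ref{lem:mean}, the bound is arbitrarily small for suitable $\sigma\in\Sigma$. The operators in the statement are matrix entries of the averages just estimated.
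\end{proof}

Let $\PP$ be the Hopf $*$-algebra of the Kronecker quantum group. Let $H_\PP$ be the linear span of the finite-dimensional sub-representations of $Z$ with coefficients in $\PP$. Equivalently, $H_\PP$ is the set of $\xi$ such that $Z(\xi\otimes\cdot)\in H\odot\PP$. Let $p$ be the projection onto the closure of $H_\PP$.

\begin{lem}\label{lem:p}
The projection $p$ commutes with $\NN''$, and $p\ge p_K$.
\end{lem}
\begin{proof}
Let $b\in\NN$. As $\beta$ restricts to a coaction of the Hopf algebra $\PP$ on $\NN$, we can write $b\otimes1=\sum_j\beta(b_j)(1\otimes f_j)$ with finitely many $b_j\in\NN$ and $f_j\in\PP$. By \eqref{eq:UbV},
\[
Z(b\otimes1)=\sum_j\alpha(b_j)Z(1\otimes f_j).
\]
Hence $bH_\PP\subseteq H_\PP$. As $\NN$ is selfadjoint and $\Omega\in H_\PP$, both claims follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rec}]
By co-amenability, $\epsilon$ extends to a character of the reduced completion of $\PP$. A character is a weak$^*$ limit of vector states of any faithful representation. So there is a net $(u_\lambda)$ in $\PP$ with $h(u_\lambda^*u_\lambda)=1$ and $h(u_\lambda^*fu_\lambda)\to\epsilon(f)$ for all $f\in\PP$. Put $\xi:=a\Omega$ and $a_1:=E_K(a)$, and let
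\[
\ell_\lambda(b):=\lim_i\om_i\bigl(u_\lambda^*\,C(a,b,a)\,u_\lambda\bigr)
\]
whenever this limit exists. Note that $|\ell_\lambda(b)|\le\|C(a,b,a)\|$.

For $f\in\PP$, the operators $Z_{u_\lambda^*f,u_\lambda}$ have norm at most $\|f\|$. They vanish on $H_\PP^\perp$: on finite-dimensional irreducible sub-representations with coefficients outside $\PP$, this follows from orthogonality and the trace property of $h$. On $H_\PP$ they converge pointwise to $\epsilon(f)1$. So $Z_{u_\lambda^*f,u_\lambda}\to\epsilon(f)p$ strongly. If $b\in\NN$ and $\alpha(b)=\sum_jb_j\otimes f_j$, then $\sum_j\epsilon(f_j)b_j=b$, and \eqref{eq:UbV} gives
\begin{equation}\label{eq:ell}
\ell_\lambda(b)=\sum_j\langle b_jZ_{u_\lambda^*f_j,u_\lambda}\xi,\xi\rangle\xrightarrow[\lambda]{}\langle bp\xi,\xi\rangle .
\end{equation}

For selfadjoint $t\in N$ and $x'\in N'$, the invariance of $\theta$ yields
\[
\|C(a,t,a)\|\le\|\xi\|\sup_{\|\eta\|=1}\|\alpha(t)(\xi\otimes\eta)\|\le\|\xi\|\bigl(\|t\|\,\|\xi-x'\Omega\|+\|x'\|\,\|t\Omega\|\bigr).
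\]
Since $N'\Omega$ is dense, the Kaplansky density theorem shows that $C(a,a_1,a)$ is a norm limit of elements $C(a,b,a)$ with $b\in\NN$ and $b\to a_1$ strongly. Hence $\ell_\lambda(a_1)$ exists, and $\ell_\lambda(a_1)\to\langle a_1p\xi,\xi\rangle$ by \eqref{eq:ell}. By Proposition \ref{prop:char}, $\ell_\lambda(a-a_1)=0$. The positive operator $a_1$ commutes with $p$ and with $p_K$, and $p\ge p_K$. Therefore
\[
\lim_\lambda\ell_\lambda(a)=\langle a_1p\xi,\xi\rangle\ge\langle a_1p_K\xi,p_K\xi\rangle=\theta(a_1^3)\ge\theta(a_1)^3=\theta(a)^3 .
\]

Put $c:=\theta(a)^3-\e$, and choose $\lambda$ with $\Ree\ell_\lambda(a)>c+\e/2$. The projection $q$ in the statement satisfies $\Ree C(a,a,a)\le c1+(\|a\|^3+|c|)q$. It follows that $\liminf_i\om_i(u_\lambda^*qu_\lambda)>0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:iff}}\label{sub:converse}

A co-representation of a direct product is the product of commuting co-representations of the factors (cf.\ \cite{BV}). So the irreducible finite-dimensional ones are outer tensor products, and $\AP(\G_1\times\G_2)=\AP(\G_1)\odot\AP(\G_2)$. The reduced norm is the minimal tensor norm. Consequently, (1) passes to $(\G\times\Z_2)^n$. It then holds for every Hopf $*$-subalgebra, and Theorem \ref{thm:rec} gives (2).

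Assume now that (1) fails. We first build a system in which the triple correlation is a small perturbation of a positive element, in an almost scalar imaginary direction. A tensor power then turns it into the left half-plane. Until the last step, norms and inequalities in Hopf algebras refer to their reduced completions.

\smallskip\noindent\emph{Step 1: a spectral gap.}
Some finitely generated Hopf $*$-subalgebra $\PP\subseteq\AP(\G)$ is not co-amenable. Let $Y$ be a generating co-representation, of dimension $d$. By the Kesten-type criterion of Skandalis \cite[Theorem 6.1]{Ban}, $d$ is not in the spectrum of $\Ree\chi_Y$. So the normalized character of $Y\oplus\overline Y\oplus1^{\oplus2d}$ has norm less than $1$. A high power of it provides a finitely supported, conjugation-invariant probability measure $\mu$ on the irreducibles of $\PP$ such that
\begin{equation}\label{eq:gap}
\Bigl\|\sum_\gamma\mu(\gamma)\chi_\gamma/d_\gamma\Bigr\|\le150^{-2}.
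\end{equation}
All sums over $\gamma$ below run over the support of $\mu$.

\smallskip\noindent\emph{Step 2: the system.}
Let $A$ be the von Neumann algebra generated by $\PP$ in the GNS representation of $h$. The formulas
\[
\gamma_{jk}\mapsto\sum_l\gamma_{jl}\otimes\gamma_{lk},\qquad\gamma_{jk}\mapsto\sum_l\gamma_{lk}\otimes\gamma_{jl}
\]
define $*$-homomorphisms $\PP\to A\vt\LG$ that preserve $h$. They are unitarily implemented, because $\Delta(\PP)(1\odot\PP)$ and $\Delta(\PP)(\PP\odot1)$ span $\PP\odot\PP$. So they extend to commuting right and left actions of $\G$ on $A$, the \emph{right and left translations}. Both are ergodic, since the trivial co-representation occurs only once in their Koopman co-representations.

Let $s_1,s_2,s_3\in M_2$ be the Pauli matrices, with $s_1s_2s_3=i$. Let $z_1,z_2$ be the coordinate characters of $\Z_2^2$. Put
\[
N:=A\vt A\otimes M_2,\qquad\theta:=h\otimes h\otimes\tr,\qquad\G_0:=\G\times\G\times\G\times\Z_2^2 .
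\]
We define two actions of $\G_0$ on $N$.
\begin{itemize}
\item Under $\beta$, the first and second copies of $\G$ act by left translation on the first and second copies of $A$, respectively, and $s_1\mapsto s_1\otimes z_1$, $s_2\mapsto s_2\otimes z_2$.
\item Under $\alpha$, the third and first copies of $\G$ act by right translation on the first and second copies of $A$, respectively, and $s_1\mapsto s_1\otimes z_2$, $s_2\mapsto s_2\otimes z_1$.
\end{itemize}
This is an ergodic system. For $t_1,t_2,t_3\in\PP\odot\PP\odot M_2$ put
\[
\Theta(t_1,t_2,t_3):=(\theta\otimes\id)\bigl(\beta(t_1)\alpha(t_2)(t_3\otimes1)\bigr)\in\AP(\G_0).
\]
We have $U^*=(\id\otimes R)(U)$ and $V=(\id\otimes R)(V^*)$. So if $\alpha(a)=\sum_ja_j\otimes f_j$ and $\beta(c)=\sum_kc_k\otimes f_k'$, then $C(a,b,c)=\sum_{j,k}\theta(a_jbc_k)R(f_j)R(f_k')$. As $\theta$ is a trace,
\begin{equation}\label{eq:CTheta}
C(a,b,c)=R\bigl(\Theta(c,a,b)\bigr).
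\end{equation}

\smallskip\noindent\emph{Step 3: six cubic terms.}
Define selfadjoint elements of $\PP\odot\PP$ by
\[
x_1:=\sum_\gamma\chi_\gamma\otimes1,\qquad x_2:=\sum_\gamma1\otimes\chi_\gamma^*,\qquad x_3:=\sum_\gamma\mu(\gamma)d_\gamma\sum_{j,k}\gamma_{jk}^*\otimes\gamma_{jk}.
\]
We compute $\Theta$ on their permutations. By orthogonality, only components with the same $\gamma$ interact. Fix $\gamma$, and let $u,v,w$ denote the unitary matrix $\gamma$ placed in the first, second and third copies of $\G$. The $\gamma$-components of $x_1,x_2,x_3$, and their images under $\beta$ and $\alpha$, have the forms
\[
\sum(\gamma_{jk}\otimes1)\otimes F_{jk},\qquad\sum(1\otimes\gamma_{lm}^*)\otimes G_{lm},\qquad\mu(\gamma)d_\gamma\sum(\gamma_{jk}^*\otimes\gamma_{lm})\otimes L_{jk,lm},
\]
with the following coefficients:
\[
\begin{array}{c|ccc}
&F_{jk}&G_{lm}&L_{jk,lm}\\\hline
\text{no action}&\delta_{jk}&\delta_{lm}&\delta_{jl}\delta_{km}\\
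\beta&u_{kj}&(v^*)_{lm}&\delta_{km}(u^*v)_{jl}\\
\alpha&w_{kj}&(u^*)_{lm}&\delta_{jl}(uw^*)_{mk}
\end{array}
\]
By \eqref{eq:schur}, the contribution of $\gamma$ is $\mu(\gamma)d_\gamma^{-1}\sum F_{jk}G_{lm}L_{jk,lm}$, where the factor that comes from $\beta$ stands to the left of the one that comes from $\alpha$. Writing $\tr$ for $\tr\otimes\id$, we find that $\Theta(x_p,x_q,x_r)$ is the $\mu$-average of the following expression:
\[
\begin{array}{c|cccccc}
pqr&123&213&132&231&312&321\\\hline
&\tr(uu^*)&\tr(v^*w)&\tr(uuw^*)&\tr(v^*uw^*)&\tr(u^*vw)&\tr(u^*vu^*)
\end{array}
\]
Thus $\Theta(x_1,x_2,x_3)=1$.

Each of the other five expressions has the form $d_\gamma^{-1}\sum_{j,k}g_{jk}\otimes e_{jk}$. Here $(g_{jk})$ is $\gamma$ or $\overline\gamma$ in one copy of $\G$, and the $e_{jk}$ enumerate the entries of a unitary matrix over the remaining copies. For the first four, single out $w$. For the last, use $\tr(u^*vu^*)=d_\gamma^{-1}\sum_{j,k}v_{jk}(\overline u\,\overline u)_{jk}$. We now use Haagerup's Cauchy--Schwarz inequality \cite[Lemma 2.4]{Haa} for the minimal tensor norm,
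\[
\Bigl\|\sum_\iota g_\iota\otimes e_\iota\Bigr\|^2\le\Bigl\|\sum_\iota g_\iota\otimes\overline{g_\iota}\Bigr\|\,\Bigl\|\sum_\iota e_\iota\otimes\overline{e_\iota}\Bigr\|,
\]
where the bar now indicates the conjugate $C^*$-algebra. We apply it with $\iota=(\gamma,j,k)$, after multiplying both $g_{jk}$ and $e_{jk}$ by $(\mu(\gamma)/d_\gamma)^{1/2}$. The second factor is at most $1$, because $\sum_{j,k}e_{jk}e_{jk}^*=\sum_{j,k}e_{jk}^*e_{jk}=d_\gamma1$. The isomorphism $\overline f\mapsto R(f^*)$ from $\overline A$ onto $A$ turns $\sum_{j,k}\gamma_{jk}\otimes\overline{\gamma_{jk}}$ into $\Delta(\chi_\gamma)$. So the first factor is the norm in \eqref{eq:gap}. Hence
\begin{equation}\label{eq:five}
\|\Theta(x_p,x_q,x_r)\|\le1/150\quad\text{for each permutation }pqr\ne123 .
\end{equation}

\smallskip\noindent\emph{Step 4: the positive element.}
Put $t_j:=x_j\otimes s_j$ and $a:=1+\e(t_1+t_2)+\eta t_3$, where $\e,\eta>0$ will be chosen below. Both actions multiply each $s_j$ by a character. So the only nonzero terms in the expansion of $\Theta(a,a,a)$ are the constant $1$, the quadratic terms with two equal indices, and the cubic terms with three distinct indices. We have $\Theta(t_1,t_2,t_3)=iz_1^2=i$, and the other five cubic terms are bounded as in \eqref{eq:five}. Therefore
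\[
\Theta(a,a,a)=1+\e^2(Q_1+Q_2)+\eta^2Q_3+i\e^2\eta(1+B),\qquad\|B\|\le1/30,
\]
where $Q_j:=\Theta(t_j,t_j,1)+\Theta(t_j,1,t_j)+\Theta(1,t_j,t_j)$.

The elements $Q_1$ and $Q_2$ are selfadjoint. For the last two summands of each, this follows from the trace property of $\theta$. For the first summand we use in addition that the coefficients of $\beta(t_j)$ commute with those of $\alpha(t_j)$ when $j=1,2$, as they involve different copies of $\G$.

Fix $\e$ so small that $\e\|t_1+t_2\|\le1/2$, that $Q:=1+\e^2(Q_1+Q_2)$ is positive and invertible, and that $\|Q^{-1/2}(1+B)Q^{-1/2}-1\|\le1/20$. For a large integer $m$, put $\delta:=\pi/m$ and $\eta:=\delta/\e^2$. Then $a\ge0$. Since $\eta^2=O(\delta^2)$, for large $m$ we have
\[
Q^{-1/2}\,\Theta(a,a,a)\,Q^{-1/2}=(1+i\delta)1+B',\qquad\|B'\|\le\delta/10 .
\]

\smallskip\noindent\emph{Step 5: a tensor power.}
The $m$-th tensor power of the last element differs from $(1+i\pi/m)^m1$ by at most $|1+i\pi/m|^m(e^{\pi/10}-1)$ in norm. Now $(1+i\pi/m)^m\to-1$, and $e^{\pi/10}-1<0.4$. Hence, for a sufficiently large $m$,
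\[
\Ree\bigl(\Theta(a,a,a)^{\otimes m}\bigr)\le-\tfrac12Q^{\otimes m}\le-2c1
\]
with some $c>0$.

The $m$-th tensor power of our system is an ergodic system over $\G_0^m$. Letting the extra copies of $\Z_2$ act trivially, we regard it as a system over $\G':=(\G\times\Z_2)^{3m}$. By \eqref{eq:CTheta}, the triple correlation $F$ of the positive element $a^{\otimes m}$ is $R(\Theta(a,a,a)^{\otimes m})$. The antipode preserves $h$, so $\Ree F\le-2c1$ in the reduced completion of $\AP(\G')$.

Finally, let $(\om_i)$ be an ergodic net on $\G'$, and let $f\in\AP(\G')$. Take a continuous $\phi\ge0$ that equals $0$ on $(-\infty,-2c]$ and $1$ on $[-c,\infty)$. For every polynomial $\psi$,
\[
\om_i(f^*\psi(\Ree F)f)\to h(f^*\psi(\Ree F)f).
\]
Approximate $\phi$ by polynomials, uniformly on an interval that contains the spectra of $\Ree F$ in both $L^\infty(\G')$ and the reduced completion. In the latter, $\phi(\Ree F)=0$. Hence $\om_i(f^*\phi(\Ree F)f)\to0$, the functional calculus now being taken in $L^\infty(\G')$. Thus $1_{(-c,\infty)}(\Ree F)$ has density zero. Ergodic nets on $\G'$ exist by Example \ref{exa:nets}, so (2) fails. This completes the proof of Theorem \ref{thm:iff}.\qed

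\subsection{Groups and their duals}

\begin{cor}
Let $T,S$ be commuting continuous actions of a second countable locally compact group $G$ on a von Neumann algebra $N$, preserving a faithful normal state $\theta$.
\begin{enumerate}
\item For $b,c\in N$, the averages $\int T_g(b)\,T_gS_g(c)\,d\om_i(g)$ converge strongly along every ergodic net, to a limit that does not depend on the net.
\item Suppose that $T$ and $S$ are ergodic, and let $a\ge0$ and $\e>0$. Then the set
\[
\Gamma:=\bigl\{g\in G:\Ree\theta\bigl(a\,T_g(a)\,T_gS_g(a)\bigr)>\theta(a)^3-\e\bigr\}
\]
is syndetic, that is, $\Gamma L=G$ for some compact set $L$.
\end{enumerate}
\end{cor}
\begin{proof}
Part (1) follows from Theorem \ref{thm:conv} and Example \ref{exa:group}, since $\Omega$ is separating and the averages are bounded.

The Kronecker quantum group is a compact group, so it is co-amenable. By Theorem \ref{thm:rec}, $\liminf_n\om_n(\Gamma)>0$ for every ergodic sequence. Take such a sequence, and compact sets $L_n$ with $\om_n(L_n)>1-1/n$. If $\Gamma$ were not syndetic, we could choose $g_n\notin\Gamma L_n^{-1}$. The left translates of $\om_n$ by $g_n$ would form an ergodic sequence that gives $\Gamma$ measure less than $1/n$, a contradiction.
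\end{proof}

\begin{cor}
Let $G$ be a second countable locally compact group. The duals of all the groups $(G\times\Z_2)^n$ have the Roth property if and only if $G$ is amenable as a discrete group. In particular, the Roth property fails for the dual of $(SU(2)\times\Z_2)^n$ for some $n$.
\end{cor}
\begin{proof}
The irreducible co-representations of $\hat G$ are the translation operators $\lambda(g)$, $g\in G$. So $\AP(\hat G)$ is the group algebra of $G$ viewed as a discrete group. By Hulanicki's theorem, it is co-amenable exactly when that group is amenable. Apply Theorem \ref{thm:iff}, and recall that $SU(2)$ contains a non-abelian free group.
\end{proof}

\section{Open questions}\label{sec:open}

Theorem \ref{thm:conv} and Corollary \ref{cor:wm} hold for all LCQGs. Section \ref{sec:rec} uses the triviality of the scaling group mainly through Lemma \ref{lem:wm} and the trace property of $h$.

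\begin{question}
Do Theorems \ref{thm:rec} and \ref{thm:iff} remain true for LCQGs with a nontrivial scaling group?
\end{question}

The counterexample needs several copies of $\G$, and the copies of $\Z_2$ supply its complex phase.

\begin{question}
Does the Roth property of $\G$ alone imply co-amenability of its quantum Bohr compactification? Does the dual of $SU(2)$ have the Roth property?
\end{question}

The van der Corput inequality of Lemma \ref{lem:vdc} does not apply to the averages in the second part of Theorem \ref{thm:conv}.

\begin{question}
For which $\G$, and which ergodic nets, do the elements $(\beta(a)\alpha(c))[\om_i]$ always converge strongly?
\end{question}

\end{document}
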